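\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbN}{\mathbb{N}}\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\md}{md}\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\wid}{width}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Exact order and two-sided mixed volume bounds\\ for sparse differential resultants}
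\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order of the sparse differential resultant of $n+1$ generic Laurent differential polynomials in $n$ differential variables is determined exactly, for arbitrary supports. It is given by a formula in the exponent vectors that can be evaluated in polynomial time. The degree is determined up to an explicit factor, which depends only on $n$ and on the order of the system, by mixed volumes of the Newton polytopes relative to cycles in a torus. If each polytope has full dimension in the derivatives that occur in its polynomial, the ordinary mixed volumes of the prolonged system can be used. This is a differential counterpart of the Bernstein--Kushnirenko theorem. It is also shown that some factor is unavoidable, because the degree is not a function of the Newton polytopes.
\end{abstract}

\section{Introduction}

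The size of a sparse algebraic resultant is known before it is computed: its degree in the coefficients of one polynomial is the mixed volume of the Newton polytopes of the others \cite{Ber,GKZ,PS}. In differential elimination one would like to know two numbers in advance, how many times each equation must be differentiated and the degree of the output. Two examples show the difficulties. For the generic system
\begin{equation}\label{eq-ex1}
F_i=a_{i0}+a_{i1}u_1+a_{i2}u_2+a_{i3}\,u_1^{(r)}u_2^{(r)},\qquad i=0,1,2,
\end{equation}
Jacobi's bound predicts $2r$ derivations of each equation, but $r$ are enough. For
\begin{equation}\label{eq-ex2}
F_0=a_0+a_1u+a_2u^2+a_3u^3+a_4u^4,\qquad F_1=b_0+b_1u'',
\end{equation}
the resultant has degree $21$ in the coefficients of $F_0$ and their derivatives. Deleting the term $a_3u^3$ does not change the Newton polytopes of $F_0$, $F_0'$ and $F_0''$, and yet the degree drops to $20$.

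The differential resultant of dense generic polynomials was defined by Gao, Li and Yuan \cite{GLY}, who computed its order. Li, Yuan and Gao \cite{LYG} introduced the sparse differential resultant. They bounded its order by Jacobi numbers and its degree by a B\'ezout number, and they gave a mixed volume bound for dense systems. Matrix formulas were found for linear systems \cite{R13} and for two polynomials of order one \cite{ZYG}. Our starting point is the work of Rueda \cite{R16}, who prolongs a super essential system to $N+1$ polynomials in $N$ algebraic variables and bounds the degree of the differential resultant by their mixed volumes. That bound requires the prolonged system to be algebraically essential, together with a nonvanishing or a codimension hypothesis.

Related upper bounds are known for the number of solutions of differential systems \cite{Bin}, and for the support of input-output equations of dynamical systems \cite{MP,JL}. Those of \cite{MP} are sharp for certain dense autonomous systems. To our knowledge, neither the exact order nor a matching lower bound for the degree was known for general sparse systems.

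Let $\omega_i$ and $D_i$ be the order and the degree of the sparse differential resultant in the coefficients of the $i$th polynomial. We prove the following.
\begin{enumerate}
\item For all supports, $\omega_i=h_i-g$. Here $h_i$ is the largest total order of a nonzero minor of exponents of the other polynomials, and $g$ is an explicit linear invariant of the exponents (Theorem \ref{thm-order}).
\item For all supports, $\mu_i/C\le D_i\le\mu_i$. Here $\mu_i$ is a sum of mixed volumes of the Newton polytopes, relative to cycles that depend only on the lattices generated by the supports. The constant $C$ is explicit and is bounded in terms of $n$ and the order of the system (Theorem \ref{thm-degree}).
\item If each polytope has full dimension in the derivatives occurring in its polynomial, then Rueda's order bound is an equality. Her mixed volume bound then holds with no further hypothesis, and it is sharp up to the factor $C$ (Corollary \ref{cor-full} and Theorem \ref{thm-full}).
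\end{enumerate}
We do not obtain an exact polyhedral formula for $D_i$. Example \ref{ex-main} shows that there is no formula in terms of Newton polytopes and lattices, and that $C$ cannot be replaced by an absolute constant in the third statement.

Section \ref{sec-systems} fixes the notation. Section \ref{sec-monomials} studies the differential field generated by a set of monomials, through K\"ahler differentials as in \cite{Jo}. Its first lemma combines Jacobi's truncated determinant with Frank's weight splitting \cite{Fr}; the link between such splittings, degrees of determinants and orders of linear systems is known \cite{FH,Oki}. Its main result, Theorem \ref{thm-rigid}, is a rigidity statement from which the order is deduced in Section \ref{sec-order}. In Section \ref{sec-formula} the degree is written as a Chern number, in the manner of \cite[Chapter 3]{GKZ}. The new point there is that this number is a product of an increasing sequence of divisors, and that it is monotone in each of them. The degree bounds follow in Section \ref{sec-bounds}.

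\section{Sparse generic differential systems}\label{sec-systems}

Let $u_1,\dots,u_n$ be differential indeterminates over $\bbC$, with derivation $\partial$, and let $K=\bbC\langle u_1,\dots,u_n\rangle$. Put $E=\{1,\dots,n\}\times\bbN$. For $e=(j,k)\in E$ we write $u_e=u_{j,k}=\partial^ku_j$. The space of finitely supported vectors is $\bbQ^{(E)}$, with standard basis $\varepsilon_e$. An integer vector $w$ defines a Laurent monomial $u^w$. For $w\in\bbQ^{(E)}$ and $s\ge1$ we put
\[\partial^s\log u^w:=\sum_e w_e\,\partial^{s-1}(\partial u_e/u_e).\]

Let $\cA_0,\dots,\cA_n\subset\bbZ^{(E)}$ be finite sets with at least two elements. We consider the system $\fP$ formed by
\[F_i=\sum_{\alpha\in\cA_i}a_{i\alpha}u^\alpha,\qquad i=0,\dots,n,\]
where the $a_{i\alpha}$ are differential indeterminates over $K$. Let $o$ be the highest order of a derivative occurring in $\fP$. We denote by $\Delta_i$ the convex hull of $\cA_i$, by $r_i$ its dimension, by $\Lambda_i$ the lattice generated by $\cA_i-\cA_i$, and by $W_i$ the $\bbQ$-span of $\Lambda_i$.

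Fix $\alpha_i\in\cA_i$, and let $\bar a$ be the family of the $a_{i\alpha}$ with $\alpha\ne\alpha_i$. Define
\[f_{i\alpha}:=u^{\alpha-\alpha_i},\qquad \zeta_i:=-\sum_{\alpha\neq\alpha_i}a_{i\alpha}f_{i\alpha}.\]
We use the following facts from \cite[Sections 3 and 5]{LYG}. They are not affected by extending the constants from $\bbQ$ to $\bbC$.
\begin{enumerate}
\item[(R1)] The elimination ideal $[\fP]\cap\bbC\{a\}$ is prime, with generic zero $(\bar a,\zeta)$. The system is called {\sf essential} if the $\zeta_i$ have differential transcendence degree $n$ over $\bbC\langle\bar a\rangle$.
\item[(R2)] In that case there is an irreducible polynomial $R$, the {\sf sparse differential resultant}, which is a characteristic set of this ideal for every ranking.
\item[(R3)] $R$ is homogeneous in the coefficients of each $F_i$ and their derivatives, of some degree $D_i$. It has the same order $\omega_i\in\bbN\cup\{-\infty\}$ in all the coefficients of $F_i$.
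\end{enumerate}
Let $\fP$ be essential and put $I:=\{i\mid\omega_i\ge0\}$. By (R2), $I$ is the unique minimal set of indices for which the $\zeta_i$ are differentially dependent over $\bbC\langle\bar a\rangle$. Moreover, for $i\in I$,
\begin{equation}\label{eq-omega}
\omega_i=\operatorname{trdeg}\ \bbC\langle\bar a,\zeta_j\mid j\in I\rangle\,/\,\bbC\langle\bar a,\zeta_j\mid j\in I\setminus\{i\}\rangle .
\end{equation}
Define
\[\Sigma:=\{(i,l)\mid i\in I,\ 0\le l\le\omega_i\},\qquad N:=|\Sigma|-1,\]
\[K_\omega:=\bbC\big(\partial^lf_{i\alpha}\mid (i,l)\in\Sigma,\ \alpha\in\cA_i\big).\]
A superscript $[\omega]$ denotes the family of derivatives indexed by $\Sigma$. By (R2), $(\bar a^{[\omega]},\zeta^{[\omega]})$ is a generic point of the hypersurface $R=0$.

\begin{lem}\label{lem-field}
$\bbC(\bar a^{[\omega]},\zeta^{[\omega]})=K_\omega(\bar a^{[\omega]})$. In particular, $K_\omega$ has transcendence degree $N$ over $\bbC$.
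\end{lem}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $R_{i,\alpha,k}$ be the partial derivative of $R$ with respect to $\partial^ka_{i\alpha}$, evaluated at $(\bar a,\zeta)$. For $\alpha\neq\alpha_i$, differentiating the identity $R(\bar a,\zeta)=0$ with respect to $\partial^ka_{i\alpha}$ gives
\[R_{i,\alpha,k}=\sum_{l=k}^{\omega_i}\binom lk R_{i,\alpha_i,l}\,\partial^{l-k}f_{i\alpha}.\]
We have $R_{i,\alpha_i,\omega_i}\ne0$, because $R$ does not divide a nonzero partial derivative of itself. Taking $k=\omega_i,\omega_i-1,\dots,0$ gives the other inclusion. The last claim follows since $\bar a^{[\omega]}$ is algebraically independent over $K$.
\end{proof}

\section{Linearization of systems of monomials}\label{sec-monomials}

Let $\cK\supseteq K$ be a differential field and let $\Omega=\bigoplus_e\cK\,du_e$. With the rule $\partial\,du_{j,k}=du_{j,k+1}$, it is a free left module on $du_1,\dots,du_n$ over the Ore domain $\cK[\partial]$. For $J\subseteq\{1,\dots,n\}$, let $\Omega_J$ be the submodule generated by the $du_j$, $j\in J$. We denote by $\pi_J$ the projection onto the coordinates in $J\times\bbN$, both for differentials and for exponents. Given $w\in\cK^{(E)}$ and a subspace $W\subset\bbQ^{(E)}$, put
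\[\theta_w:=\sum_ew_e\frac{du_e}{u_e},\qquad \cN(W):=\sum_{w\in W}\cK[\partial]\,\theta_w.\]

\begin{defi}
Let $|J|=m$, and let $U_1,\dots,U_m$ be finite dimensional spaces of exponent vectors. Their {\sf minor order} $h_J(U_1,\dots,U_m)$ is the maximum of $\sum_{j\in J}\kappa_j$ over all $\kappa\in\bbN^J$ such that
\[\det\big(w_{i,(j,\kappa_j)}\big)_{1\le i\le m,\ j\in J}\ne0\quad\mbox{for some } w_1\in U_1,\dots,w_m\in U_m.\]
It is $-\infty$ if there is no such $\kappa$, and $h_\emptyset:=0$. We abbreviate $h_J(W):=h_J(W,\dots,W)$.
\end{defi}

Rado's theorem \cite{Rado} states that linearly independent vectors can be chosen from given sets of vectors, one from each set, if and only if any $p$ of the sets span a space of dimension at least $p$. Let $\lambda_e\in W^*$ be the functional $w\mapsto w_e$. The $\lambda_{j,k}$ with $j\in J'$ span a space of dimension $\dim\pi_{J'}W$. Hence $h_J(W)\ge0$ if and only if $\dim\pi_{J'}W\ge|J'|$ for all $J'\subseteq J$.

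\begin{lem}\label{lem-square}
Let $K_0\subset\cK$ be a subfield over which the $u_e$ are algebraically independent. Let $|J|=m$, let $w_1,\dots,w_m\in K_0^{(E)}$ be supported on $J\times\bbN$, and let $h$ be the minor order of the lines they span. Put $\cN=\sum_i\cK[\partial]\theta_{w_i}$.
\begin{enumerate}
\item The $\theta_{w_i}$ are independent over $\cK[\partial]$ if and only if $h\ge0$. In that case $\dim_\cK\Omega_J/\cN=h$.
\item Assume $h\ge0$ and $K_0=\bbQ$. There are integers $q_j\ge0$, and a nonzero polynomial $b$ in those $u_e$ that occur in the $\theta_{w_i}$, with the following property. For $s\ge0$ let $B_s=\bbC[u_{j,k}\mid j\in J,\ k\le q_j+s]$. Then $b\in B_0$, and each $du_{j,k}$ with $k\le q_j+s$ is congruent modulo $\cN$ to a $B_s[1/b]$-linear combination of the $du_{j',k'}$ with $k'<q_{j'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Invertible row operations over $K_0$ on the matrix $(w_{i,e})$ change neither $h$ nor $\cN$. If $h=-\infty$, Rado's theorem gives $J'$ such that the columns in $J'\times\bbN$ have rank less than $|J'|$. After row operations, $m-|J'|+1$ of the $\theta_{w_i}$ lie in $\Omega_{J\setminus J'}$, so they are dependent.

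Let $h\ge0$ be attained at $\kappa$. Give the column $(j,k)$ the weight $k$. Then $\{(j,\kappa_j)\}$ is a common basis of maximal weight of two matroids: the column matroid, and the partition matroid that allows one column for each $j$. By the weight splitting theorem \cite{Fr}, the weight is a sum $c_1+c_2$ of integer functions such that this basis has maximal $c_1$-weight in the first matroid and maximal $c_2$-weight in the second.

Index the rows by $J$ and make the columns $(j,\kappa_j)$ the identity matrix. Put $p_i=-c_1(i,\kappa_i)$ and $q_j=c_2(j,\kappa_j)$. Exchanging one element in each matroid shows that
\[w_{i,(j,k)}\ne0\ \Rightarrow\ k\le q_j-p_i,\qquad\mbox{and}\qquad \sum q_j-\sum p_i=h.\]
After adding a constant, all $p_i$ and $q_j$ are nonnegative. Let $M$ be the matrix with entries $w_{i,(j,k)}/u_{j,k}$ for $k=q_j-p_i$, and zero if $q_j<p_i$. Its determinant is the coefficient of $x^h$ in $\det\big(\sum_kw_{i,(j,k)}x^k/u_{j,k}\big)$. Thus
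\[\det M=\sum_{\sum\kappa'_j=h}\frac{\det(w_{i,(j,\kappa'_j)})}{\prod_ju_{j,\kappa'_j}}\ne0.\]

Give $du_{j,k}$ the level $k-q_j$. For $s\ge-p_i$, the form $\partial^{p_i+s}\theta_{w_i}$ has terms of level at most $s$, and its part of level $s$ is $\sum_jM_{ij}\,du_{j,q_j+s}$. These leading parts are linearly independent. They span every level $s\ge0$, and they take up $\sum p_i$ of the $\sum q_j$ dimensions of negative level. This proves 1.

For 2, solve successively for the levels $0,1,\dots,s$. One can take for $b$ the product of the numerator of $\det M$ and the variables that occur.
\end{proof}

The {\sf multidegree} of $w$ is $\md(w):=(\sum_kw_{j,k})_j$. Let $\gamma_j(W)$ be the least $k$ such that $\lambda_{j,k}\ne0$ on $W$. The monomials with exponents in $W$ are unchanged if we add to $u_j$ a polynomial of degree less than $\gamma_j(W)$ in the independent variable. They are also unchanged if we multiply the $u_j$ by suitable constants. The next theorem says that these symmetries account for the whole dimension of a generic fibre, provided that every subsystem is overdetermined.

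\begin{thm}\label{thm-rigid}
Let $W\subset\bbQ^{(E)}$ be a finite dimensional space supported on $J\times\bbN$. Assume that $\dim\pi_{J'}W>|J'|$ for every nonempty $J'\subseteq J$. Then
\[\dim_\cK\Omega_J/\cN(W)=\sum_{j\in J}\gamma_j(W)+|J|-\dim\md(W).\]
\end{thm}
\begin{proof}
The dimension is invariant under extension of scalars, so we may assume that $J=\{1,\dots,n\}$ and $\cK=K$. Taking $\partial^{\gamma_j}u_j$ as a new variable lowers both sides by $\gamma_j$, so we may also assume that all $\gamma_j$ are zero. Let $S=\{e\mid\lambda_e\ne0\}$. For each $j$, this set contains $(j,0)$ and at least one other $(j,k)$.

The dual of $\Omega/\cN(W)$ is the space $\cD$ of $\bbC$-derivations of $K$ that vanish on the differential field generated by the $u^w$, $w\in W\cap\bbZ^{(E)}$. It is stable under $\nabla\xi:=\partial\xi-\xi\partial$. Call $\xi$ a {\sf scaling} if $\xi(u_{j,k})=x_ju_{j,k}$ for some $x\in K^n$. Equivalently, $\xi$ vanishes on $\bbC\langle\ell_1,\dots,\ell_n\rangle$, where $\ell_j:=u_{j,1}/u_{j,0}$. A scaling belongs to $\cD$ exactly when $x$ is orthogonal to $\md(W)$. So it is enough to prove that every element of $\cD$ is a scaling.

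\medskip\noindent{\sf Step 1. Polynomial derivations.}
Let $B=\bbC\{u_1,\dots,u_n\}$ and $\cD_0=\{\xi\in\cD\mid\xi(B)\subseteq B\}$. For $e\in S$, passing from $W$ to $\ker\lambda_e$ lowers each $\dim\pi_{J'}W$ by at most one. By Rado's theorem, $\ker\lambda_e$ contains $n$ vectors with nonnegative minor order. Lemma \ref{lem-square}(2) applied to them gives a polynomial $b_e$ in the variables indexed by $S\setminus\{e\}$. The $b_e$ have no common factor, so $\bigcap_eB[1/b_e]=B$.

Hence there is a finite set $E_1\subset E$ such that $\xi\mapsto(\xi u_e)_{e\in E_1}$ embeds $\cD$ in $K^{E_1}$, and $\cD_0$ is the preimage of $B^{E_1}$. In particular $\cD_0$ spans $\cD$. It is also a finitely generated $B$-module, being the kernel of a matrix with entries in a polynomial ring in finitely many of the variables. Finally, the equations $\sum_ew_e\,\xi(u_e)/u_e=0$, $w\in W$, show that
\begin{equation}\label{eq-div}
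u_e\mbox{ divides }\xi(u_e)\qquad\mbox{for all }\xi\in\cD_0,\ e\in S.
\end{equation}

\medskip\noindent{\sf Step 2. A minimal counterexample.}
Grade $B$ by multidegree and by weight, where $u_{j,k}$ has weight $k$. Then $\cD_0$ and its submodule of scalings are graded. Suppose that their quotient is nonzero. Its part of least total degree has finite dimension over $\bbC$. So we can choose a homogeneous $\xi\in\cD_0$, not a scaling, of least total degree and, subject to that, of greatest weight. Let $\delta\in\bbZ^n$ be its multidegree.

The derivation $\nabla\xi\in\cD_0$ has the same multidegree and greater weight, so it is a scaling. Thus $\xi$ commutes with $\partial$ on $\bbC\langle\ell_1,\dots,\ell_n\rangle$. The elements $\phi_j:=\xi(\ell_j)$ are therefore not all zero. They are polynomials, by \eqref{eq-div} and the identity
\[\phi_j=\partial\big(\xi(u_j)/u_j\big)-(\nabla\xi)(u_j)/u_j.\]

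We claim that $\phi_j$ has order at most one in $u_j$. Apply Lemma \ref{lem-square}(2) to one of the subsystems of Step 1. It shows that, for large $s$, $\xi$ preserves the fraction field of $B_s$. For $r=q_j+s-1$ this field contains $\partial^r\ell_j$, and so it contains $\partial^r\phi_j$. Hence $\partial^r\phi_j$ has order at most $r+1$ in $u_j$, which proves the claim.

\medskip\noindent{\sf Step 3. If $\phi_j\ne0$ and $(j,k)\in S$, then $k\le1$.}
Put $Y_k:=u_{j,0}\,\xi(u_{j,k}/u_{j,0})$. By \eqref{eq-div}, $u_{j,k}$ divides $Y_k$ when $(j,k)\in S$. Applying $\xi$ to $u_{j,k+1}/u_{j,0}=(\partial+\ell_j)(u_{j,k}/u_{j,0})$ gives $Y_{k+1}=\partial Y_k+\phi_ju_{j,k}$. Therefore
\[Y_k=\sum_{s=0}^{k-1}\partial^{k-1-s}(\phi_j\,u_{j,s}).\]

Suppose that $(j,k)\in S$ with $k\ge2$. If $\phi_j$ involves a variable $u_{j'}$ with $j'\ne j$, say with order $r$, then $Y_k$ is linear in $u_{j',r+k-1}$. The coefficient is $u_{j,0}$ times the partial derivative of $\phi_j$ with respect to $u_{j',r}$. It is nonzero and of order at most one in $u_j$, so it is not divisible by $u_{j,k}$, a contradiction.

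Thus $\phi_j\in\bbC[u_{j,0},u_{j,1}]$, and by homogeneity $\phi_j=c\,u_{j,0}^pu_{j,1}^q$. Then $Y_k/c$ has nonnegative coefficients and contains the monomial $u_{j,0}^pu_{j,1}^qu_{j,k-1}$. This monomial is not divisible by $u_{j,k}$, again a contradiction.

\medskip\noindent{\sf Step 4. The first order case.}
Let $J'=\{j\mid\phi_j\ne0\}$. For $j\in J'$, the elements of $S$ with first entry $j$ are exactly $(j,0)$ and $(j,1)$. Since $u_{j,1}$ divides $Y_1=u_{j,0}\phi_j$, the element $y_j:=\phi_j/\ell_j$ is a nonzero polynomial divisible by $u_{j,0}$. Its multidegree is $\delta$, so $\delta\ne0$.

Put $\sigma_j=\lambda_{j,0}+\lambda_{j,1}$. As $\partial\log u_{j,1}=\ell_j+\partial\ell_j/\ell_j$, the equations $\xi(\partial\log u^w)=0$, $w\in W$, read
\[\sum_{j\in J'}\big(\ell_jy_j\,\sigma_j+\partial y_j\,\lambda_{j,1}\big)=0\qquad\mbox{in }K\otimes W^*.\]
Write $y_j=u_1^{\delta_1}\cdots u_n^{\delta_n}\tilde y_j$ with $\tilde y_j\in\bbC\{\ell_1,\dots,\ell_n\}$. Grade this ring by giving $\partial^s\ell_j$ the degree $s$. The part of lowest degree of the equation is a nontrivial linear relation among the vectors
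\[v_j=\sigma_j+z_j\lambda_{j,1},\qquad z_j=(\delta_1\ell_1+\dots+\delta_n\ell_n)/\ell_j,\qquad j\in J'.\]

Since $z_j/z_{j'}=\ell_{j'}/\ell_j$, there is $j_0\in J'$ such that the $z_j$, $j\ne j_0$, are algebraically independent. In $W^*/\bbQ\lambda_{j_0,1}$, the sets $\{\sigma_j,\lambda_{j,1}\}$, $j\in J'$, satisfy Rado's condition, by the hypothesis on $W$. So some maximal minor of the images of the $v_j$ is a nonzero polynomial in the $z_j$, and it does not involve $z_{j_0}$. The $v_j$ are therefore linearly independent. This contradiction completes the proof.
\end{proof}

\section{The order of the sparse differential resultant}\label{sec-order}

Let $W$ be supported on $J\times\bbN$, with $h_J(W)\ge0$. Call $J'\subseteq J$ {\sf tight} if $\dim\pi_{J'}W=|J'|$. The function $\dim\pi_{J'}W-|J'|$ is nonnegative and submodular, so the union $T$ of all tight sets is tight. Put $W^0=W\cap\ker\pi_T$ and define
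\begin{equation}\label{eq-g}
g_J(W):=h_T(W)+\sum_{j\in J\setminus T}\gamma_j(W^0)+|J\setminus T|-\dim\md(W^0).
\end{equation}

\begin{lem}\label{lem-g}
$\dim_\cK\Omega_J/\cN(W)=g_J(W)$.
\end{lem}
\begin{proof}
Let $w_1,\dots,w_{|T|}$ be a basis of a complement of $W^0$ in $W$. By Lemma \ref{lem-square}, the forms $\pi_T\theta_{w_i}$ are independent over $\cK[\partial]$. So the sequence
\[0\to\Omega_{J\setminus T}/\cN(W^0)\to\Omega_J/\cN(W)\to\Omega_T/\cN(\pi_TW)\to0\]
is exact, and its last term has dimension $h_T(W)$. For nonempty $J'\subseteq J\setminus T$ we have $\dim\pi_{J'}W^0=\dim\pi_{J'\cup T}W-|T|>|J'|$. Theorem \ref{thm-rigid} gives the dimension of the first term.
\end{proof}

\begin{thm}\label{thm-order}
The system $\fP$ is essential if and only if $h_{\{1,\dots,n\}}(W_j\mid j\ne i)\ge0$ for some $i$, and then $I$ is the set of these $i$. In that case there is a set $J$ with $|J|=|I|-1$ and $h_J(W_j\mid j\in I\setminus\{i\})\ge0$ for some $i\in I$. For any such $J$ and every $i\in I$,
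\[\omega_i=h_J\big(W_j\mid j\in I\setminus\{i\}\big)-g_J\Big(\pi_J\sum_{j\in I}W_j\Big).\]
If $I=\{0,\dots,n\}$, then $J=\{1,\dots,n\}$.
\end{thm}
\begin{proof}
Take $\cK=K\langle\bar a\rangle$, so that $\Omega$ is the module of differentials of $\cK$ over $\bbC\langle\bar a\rangle$. Elements of $\cK$ are differentially independent over $\bbC\langle\bar a\rangle$ if and only if their differentials are independent over $\cK[\partial]$. We have
\[d\zeta_i=-\theta_{w_i},\qquad w_i=\sum_{\alpha\ne\alpha_i}c_{i\alpha}(\alpha-\alpha_i),\qquad c_{i\alpha}=a_{i\alpha}f_{i\alpha}.\]
The $c_{i\alpha}$ and the $u_e$ are algebraically independent, so Lemma \ref{lem-square} applies with $K_0=\bbQ(c_{i\alpha})$. By multilinearity, a minor of the $w_i$ is nonzero if and only if the same minor is nonzero for some choice of vectors in the $W_i$. This proves the first statement. The existence of $J$ follows by Laplace expansion of a nonzero $n\times n$ minor.

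Let $\cN$ be generated by the $d\zeta_j$, $j\in I$, and let $\cN_i$ be generated by those with $j\ne i$. Both modules have rank $|J|$, and $\dim\cN/\cN_i=\omega_i$ by \eqref{eq-omega}. By the choice of $J$, the module $\pi_J\cN$ also has rank $|J|$. As $\cN$ is torsion free, $\pi_J$ is injective on $\cN$. Hence
\[\omega_i=\dim\Omega_J/\pi_J\cN_i-\dim\Omega_J/\pi_J\cN.\]
The first term is given by Lemma \ref{lem-square}. By Lemma \ref{lem-field}, each $f_{j\alpha}$ with $j\in I$ lies in $\bbC\langle\bar a,\zeta_{j'}\mid j'\in I\rangle$. So $\cN=\cN(\sum_{j\in I}W_j)$, and the second term is given by Lemma \ref{lem-g}.
\end{proof}

\begin{rem}
The formula can be evaluated in time polynomial in the size of the list of exponents. To compute $h_J(U_1,\dots,U_m)$, stack bases of the $U_i$ as the rows of a matrix $M$. Nonzero minors with one row from each $U_i$ and one column for each $j\in J$ correspond to the common bases of the column matroid of $(\mathrm{Id}\mid M)$ and a partition matroid. So $h_J$ is found by weighted matroid intersection \cite{Fr}. Also, $j\in T$ if and only if Rado's condition fails when the set $\{\lambda_{j,k}\}_k$ is listed twice, which is again a matroid intersection problem.
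\end{rem}

\begin{defi}
Let $E_i\subset E$ index the derivatives that occur in $F_i$. The system $\fP$ is {\sf full} if $W_i=\bbQ^{E_i}$ for all $i$, that is, if $r_i=|E_i|$.
\end{defi}

Dense systems are full. So are all systems in which each $F_i$ has a constant term and contains a pure power of each derivative that occurs in it.

Let $\Jac_i$ be the Jacobi number of $\fP\setminus\{F_i\}$, that is, the largest diagonal sum of its order matrix. Let $\gamma$ be the sum over $j$ of the lowest order with which $u_j$ occurs in $\fP$. Following \cite{R16}, the system is {\sf super essential} if all $\Jac_i$ are nonnegative.

\begin{cor}\label{cor-full}
A full super essential system is essential, and $\omega_i=\Jac_i-\gamma$ for all $i$.
\end{cor}
\begin{proof}
The $W_i$ are coordinate subspaces, so their minor orders are the Jacobi numbers. The space $W=\sum W_i$ is also a coordinate subspace, and $T$ consists of the $j$ for which only one derivative of $u_j$ occurs. Then \eqref{eq-g} equals $\gamma$.
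\end{proof}

\begin{ex}
Let all the $F_i$ have the monomials $1,u_1,\dots,u_n$ and $u_{1,r}\cdots u_{n,r}$, with $r\ge1$. For $n=2$ this is \eqref{eq-ex1}. The columns $(j,r)$ are all equal, so the minor order is $r$. There is no nonempty tight set, and \eqref{eq-g} is zero. Thus $\omega_i=r$, whereas $\Jac_i-\gamma=nr$.

For the binomials with monomial ratios $u_1u_2$, $u_1u_{2,2}$ and $u_{2,1}$, the minor orders are $1,1,2$. Here $T=\{1\}$ and \eqref{eq-g} is zero. So the orders are $1,1,2$, in agreement with the resultant computed in \cite{R16}.
\end{ex}

\section{A formula for the degree}\label{sec-formula}

From now on $\fP$ is essential. Let $X$ be a smooth projective variety with function field $K_\omega$. It has dimension $N$, and we blow it up whenever necessary. For a nonzero finite dimensional space $V\subset K_\omega$, we may assume that $V\cO_X=\cO_X([V])$ for a base point free divisor $[V]$. Then $[VV']=[V]+[V']$. The intersection number of $N$ such divisors counts the common zeros of generic elements of the spaces on a dense open subset of $X$; see \cite{KK}. We write $P\preceq P'$ if $P'-P$ is $\bbQ$-linearly equivalent to an effective $\bbQ$-divisor.

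For $f\in K$ let $f(t)=\sum_s\partial^sf\,t^s/s!$. The map $f\mapsto f(t)$ is a ring homomorphism. For $(i,l)\in\Sigma$, let
\[\cE_{i,l}\subset K_\omega[t]/(t^{l+1})\]
be the $\cO_X$-module generated by the series $t^rf_{i\alpha}(t)$, with $0\le r\le l$ and $\alpha\in\cA_i$. It has rank $l+1$, because $f_{i\alpha_i}=1$. After resolving the associated rational map to a Grassmannian, it is a globally generated vector bundle. Truncation gives exact sequences
\[0\to t^l\,\cO_X(L_{i,l})\to\cE_{i,l}\to\cE_{i,l-1}\to0,\qquad\cE_{i,-1}=0,\]
which define divisors $L_{i,l}$. Let $V_i$ be the span of the $f_{i\alpha}$. Since $t\,\cE_{i,l-1}\subseteq\cE_{i,l}$, we have
\begin{equation}\label{eq-incr}
[V_i]=L_{i,0}\le L_{i,1}\le\dots\le L_{i,\omega_i}.
\end{equation}

For a family $P=(P_{j,l})$ of $\bbQ$-divisors indexed by $\Sigma$, and $i\in I$, put
\[\Pi_i(P):=\sum_{k=0}^{\omega_i}\ \prod_{(j,l)\in\Sigma\setminus\{(i,k)\}}P_{j,l}.\]
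This intersection number is the coefficient of the monomial $z_i$ in $\prod_\Sigma(P_{j,l}+z_j)$.

\begin{prop}\label{prop-exact}
$D_i=\Pi_i(L)$ for every $i\in I$.
\end{prop}
\begin{proof}
Let $\cC_j$ be the vector space with coordinates $\partial^la_{j\alpha}$, $l\le\omega_j$. The expression $\sum_\alpha a_{j\alpha}(t)f_{j\alpha}(t)$ defines a surjection $\cC_j\otimes\cO_X\to\cE_{j,\omega_j}$. Let $Z\subset X\times\prod_{j\in I}\mathbb P(\cC_j)$ be the fibre product of the projectivized kernels. It is smooth and irreducible of codimension $N+1$, and it is the zero scheme of a section of $\bigoplus_j\cE_{j,\omega_j}\boxtimes\cO_{\mathbb P(\cC_j)}(1)$. Its class is therefore $\prod_\Sigma(L_{j,l}+z_j)$, where $z_j$ is the hyperplane class of $\mathbb P(\cC_j)$.

Over the generic point of $X$, the equations of $Z$ are $\partial^la_{j\alpha_j}=\partial^l\zeta_j$. By Lemma \ref{lem-field}, $Z$ projects birationally onto the hypersurface $R=0$, whose class is $\sum_jD_jz_j$. Pushing forward the class of $Z$ gives the formula.
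\end{proof}

The divisors $L_{i,l}$ are hard to describe, and the construction does not make them base point free. Nevertheless, the formula is monotone in them.

\begin{lem}\label{lem-mono}
Let the $P_{j,l}$ be positive rational multiples of base point free divisors. If $L_{j,l}\preceq P_{j,l}$ for all $(j,l)\in\Sigma$, then $\Pi_i(L)\le\Pi_i(P)$. If $P_{j,l}\preceq L_{j,l}$ for all $(j,l)\in\Sigma$, then $\Pi_i(P)\le\Pi_i(L)$.
\end{lem}
\begin{proof}
Replace the $L_{j,l}$ by the $P_{j,l}$ one at a time, in decreasing order of $l$ for each $j$. At every stage, the remaining factors that contain an $L$ form products
\[\prod_{l'\le m}(L_{j',l'}+z_{j'})=\sum_pc_p(\cE_{j',m})\,z_{j'}^{m+1-p}.\]
Thus one replacement changes $\Pi_i$ by $(P_{j,l}-L_{j,l})\cdot\Gamma$, where $\Gamma$ is a nonnegative combination of products of Chern classes of globally generated bundles. Such a product has nonnegative degree on every effective cycle of complementary dimension \cite[Example 12.1.7]{Fu}. So each change has the required sign.
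\end{proof}

Let $H_{i,l}\subset K_\omega$ be the span of $1$ and of the products
\[(\partial^{s_1}\log u^{w_1})\cdots(\partial^{s_p}\log u^{w_p}),\qquad w_1,\dots,w_p\in W_i,\quad s_1,\dots,s_p\ge1,\quad s_1+\dots+s_p\le l.\]
This space depends only on $W_i$ and $l$. Put $c_{i,l}:=1+l(r_i+1)$.

\begin{lem}\label{lem-comp}
For $(i,l)\in\Sigma$ we have $L_{i,l}\le[V_i]+[H_{i,l}]\preceq c_{i,l}\,L_{i,l}$.
\end{lem}
\begin{proof}
We omit the index $i$. The first inequality holds because $\partial^sf_\alpha\in f_\alpha H_l$ for $s\le l$.

For the second, fix a set $\mathcal B\subseteq\cA$ of $r+1$ affinely independent points, and put
\[\Theta:=L_l-L_0+\sum_{\alpha\in\mathcal B}(L_0+\operatorname{div}f_\alpha).\]
This divisor is linearly equivalent to $L_l+rL_0$, so $\Theta\preceq(r+1)L_l$ by \eqref{eq-incr}. It is therefore enough to prove that $[H_l]\le l\,\Theta$.

Fix a prime divisor of $X$, with local ring $\cO$ and absolute value $|f|=\exp(-\operatorname{ord}f)$. For a divisor $P$, let $\|P\|$ be the exponential of its coefficient at this prime divisor. Thus $\|[V]\|=\max_{f\in V}|f|$. Choose $\beta\in\cA$ with $|f_\beta|$ maximal, and put
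\[g_\alpha=f_\alpha/f_\beta,\qquad\rho=\|L_l-L_0\|,\qquad\tau=\|\Theta\|=\rho\Big/\prod_{\alpha\in\mathcal B}|g_\alpha|.\]
Then $|g_\alpha|\le1$ and $\tau\ge\rho\ge1$.

Let $1\le s\le l$. The $\cO$-module $\cE'=f_\beta(t)^{-1}\cE_s$ is generated by the series $t^pg_\alpha(t)$, so it contains $\cO[t]/(t^{s+1})$. Filtering by powers of $t$, we see that the quotient has length
\[\sum_{p=1}^s\log\|L_p-L_0\|\le s\log\rho,\]
where we have used \eqref{eq-incr}. An element of $\cE'$ with a coefficient $c$ generates a submodule of length at least $\log|c|$ in this quotient. Hence $|\partial^sg_\alpha|\le\rho^s$. For $\alpha\in\mathcal B$, it follows that $|\partial^sg_\alpha/g_\alpha|\le\tau^s$.

Now $\partial^s\log g_\alpha$ is an isobaric polynomial of weight $s$ in the quotients $\partial^pg_\alpha/g_\alpha$, so $|\partial^s\log g_\alpha|\le\tau^s$ for $\alpha\in\mathcal B$. Every $w\in W$ is a rational combination of differences of points of $\mathcal B$, and the absolute value is trivial on $\bbQ$. Therefore $|\partial^s\log u^w|\le\tau^s$ for all $w\in W$. This gives $\|[H_l]\|\le\tau^l$, as required.
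\end{proof}

\section{Degree bounds in terms of mixed volumes}\label{sec-bounds}

Let $Y$ be an effective cycle of dimension $p$ in a torus. The {\sf mixed volume relative to $Y$} of $p$ lattice polytopes, denoted by $\MV_Y$, is the number of common zeros on $Y$ of generic Laurent polynomials with these Newton polytopes. It is monotone and multilinear in the polytopes. When $Y$ is the whole torus, it is the usual normalized mixed volume \cite{Ber}.

Let $\mathbb T$ be the torus with character lattice $\sum_{i\in I}\Lambda_i$. Its characters lie in $K_\omega$, so there is a rational map from $X$ to $\mathbb T$. For a proper subset $\Sigma'\subset\Sigma$, cut $X$ by one generic element of $H_{j,l}$ for each $(j,l)\in\Sigma'$, and let $Y(\Sigma')$ be the direct image in $\mathbb T$ of the resulting cycle.

By Theorem \ref{thm-order}, the set $\Sigma$ depends only on the lattices $\Lambda_j$. The same is then true of $K_\omega$, of the $H_{j,l}$, and of the families of cycles $Y(\Sigma')$. Define
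\[\mu_i:=\sum_{k=0}^{\omega_i}\ \sum_{\Sigma'\subseteq\Sigma\setminus\{(i,k)\}}\MV_{Y(\Sigma')}\big(\Delta_j\mid(j,l)\in\Sigma\setminus\Sigma',\ (j,l)\ne(i,k)\big),\]
where each $\Delta_j$ is translated by $-\alpha_j$, and
\[C:=\prod_{(j,l)\in\Sigma}\big(1+l(r_j+1)\big).\]
Since $\omega_j\le no$ and $r_j\le n(o+1)$, the constant $C$ is bounded in terms of $n$ and $o$. The bound does not depend on the degrees or on the number of monomials.

\begin{thm}\label{thm-degree}
For every essential system and every $i\in I$,
\[\mu_i/C\le D_i\le\mu_i.\]
In particular, the Newton polytopes $\Delta_j$ and the lattices $\Lambda_j$ determine the degree of the sparse differential resultant up to the factor $C$.
\end{thm}
\begin{proof}
Let $P_{j,l}=[V_j]+[H_{j,l}]$. The divisor $[V_j]$ depends only on the vertices of $\Delta_j-\alpha_j$, and expanding the products gives $\Pi_i(P)=\mu_i$. By Lemma \ref{lem-comp}, $P_{j,l}/c_{j,l}\preceq L_{j,l}\le P_{j,l}$. The result follows from Lemma \ref{lem-mono} and Proposition \ref{prop-exact}.
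\end{proof}

For full systems the auxiliary cycles are not needed. Let $Q_{j,l}$ be the Newton polytope of $\partial^lF_j$, as a Laurent polynomial in the algebraic variables $u_e$. Let $\Lambda$ be the lattice generated by the differences of exponents of each $\partial^lF_j$, $(j,l)\in\Sigma$. We write $\MV_\Lambda$ for the mixed volume normalized by $\Lambda$.

\begin{thm}\label{thm-full}
Let $\fP$ be full and essential. Then $\Lambda$ has rank $N$, and for every $i\in I$
\[\frac{M_i}{C}\le D_i\le M_i,\qquad M_i:=\sum_{k=0}^{\omega_i}\MV_\Lambda\big(Q_{j,l}\mid(j,l)\in\Sigma\setminus\{(i,k)\}\big).\]
\end{thm}
\begin{proof}
Let $U_{j,l}$ be the span of the monomials of $u^{-\alpha_j}\partial^lF_j$. Each of them is the product of some $f_{j\alpha}$ and of ratios $\partial^su_e/u_e$, with $e\in E_j$ and with the sum of the $s$ at most $l$. As $\varepsilon_e\in W_j$, we have $\partial^su_e/u_e\in H_{j,s}$. Hence $U_{j,l}\subseteq V_jH_{j,l}\subset K_\omega$.

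Conversely, $U_{j,l}$ contains $u^{-\alpha_j}\partial^s(u^\alpha)$ for $s\le l$ and $\alpha\in\cA_j$. Indeed, $\binom ls\partial^s(u^\alpha)$ is the coefficient of $\partial^{l-s}a_{j\alpha}$ in $\partial^lF_j$. The derivatives $\partial^sf_{j\alpha}$, $s\le l$, are polynomials in these elements. So $K_\omega$ is the function field of the torus with character lattice $\Lambda$, and $\Lambda$ has rank $N$.

Multiplication by the series $u^{-\alpha_j}\cdot u^{\alpha_j}(t)$ fixes $t^l$ modulo $t^{l+1}$. It sends the generators of $\cE_{j,l}$ to series with coefficients in $U_{j,l}$. Together with Lemma \ref{lem-comp}, this gives
\begin{equation}\label{eq-U}
L_{j,l}\le[U_{j,l}]\le[V_j]+[H_{j,l}]\preceq c_{j,l}L_{j,l}.
\end{equation}
By Bernstein's theorem, $\Pi_i([U])=M_i$. We conclude by Lemma \ref{lem-mono} and Proposition \ref{prop-exact}.
\end{proof}

For a full super essential system, Corollary \ref{cor-full} shows that $\{\partial^lF_j\}_{(j,l)\in\Sigma}$ is the prolonged system of \cite{R16}, and $M_i$ is the sum of mixed volumes considered there.

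The same argument controls the Newton polytope of $R$. Given integers $\nu_{j\alpha}$, assign the weight $\nu_{j\alpha}$ to $a_{j\alpha}$ and to all its derivatives. Let $\wid_\nu(R)$ be the difference between the greatest and the least weight of a monomial of $R$. Let $x$ be a new constant, and let $Q^\nu_{j,l}$ be the Newton polytope, in $u$ and $x$, of $\partial^l\sum_\alpha a_{j\alpha}x^{\nu_{j\alpha}}u^\alpha$.

\begin{cor}
Let $\fP$ be full and essential, and let $M^\nu=\MV_{\Lambda\times\bbZ}(Q^\nu_{j,l}\mid(j,l)\in\Sigma)$. Then $M^\nu/C\le\wid_\nu(R)\le M^\nu$.
\end{cor}
\begin{proof}
Repeat the construction of Section \ref{sec-formula} on a model of $K_\omega(x)$, with $x^{\nu_{j\alpha}-\nu_{j\alpha_j}}f_{j\alpha}$ in place of $f_{j\alpha}$. The total space of the kernel bundle is birational to the irreducible hypersurface $R(x^\nu a)=0$ in $\bbC^*\times\prod\cC_j$. Its degree over $\prod\cC_j$ is the number of nonzero roots in $x$, which is $\wid_\nu(R)$. This degree is also the top Chern number $\prod_\Sigma L_{j,l}$. The proof of Lemma \ref{lem-mono} applies to this number. The inequalities \eqref{eq-U} keep their proof, because constant factors do not change logarithmic derivatives.
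\end{proof}

\begin{ex}
Let the $F_i$ be dense of order $o\ge1$ and degree $d$. Then $\omega_i=no$, and $\Lambda$ is the standard lattice on the derivatives of order at most $(n+1)o$. The polytope $Q_{j,l}$ contains $0$, the points $d\varepsilon_e$ for $e$ of order at most $o$, and the points $\varepsilon_e$ for $e$ of order at most $o+l$.

For $l\le no$ we have $(n+1)(l+1)-1\le n(o+l+1)$. So the pairs $(j,l)\ne(i,0)$ can be matched with the derivatives, each pair with one of order at most $o+l$. This gives $M_i\ge d^{n(o+1)}$. On the other hand, all the $Q_{j,l}$ lie in a box with $n(o+1)$ sides of length $d$ and the remaining sides of length $no$. Therefore, for fixed $n$ and $o$, the degree of the dense differential resultant has exact order of growth $d^{n(o+1)}$.
\end{ex}

\begin{rem}
Theorem \ref{thm-full} covers cases in which the specialization of the algebraic resultant used in \cite{R16} vanishes. Let $n=1$, and let $F_0,F_1$ be dense of order $o\ge3$ and degree at least $2$, with separants $S_0,S_1$. Give $\partial^{o+s}u$ the weight $s^2$ for $s\ge1$, and the lower derivatives the weight $0$. For $l\ge1$, the part of highest weight of $\partial^lF_i$ is $S_i\,\partial^{o+l}u$.

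The equations $F_0=F_1=S_0=S_1=0$, in $o+1\ge4$ unknowns, have a solution in the torus for generic coefficients, since their differentials can be made independent at a common zero. A system with a solvable initial system is a limit of solvable systems. So the sparse algebraic resultant of the prolonged system specializes to zero, and so does every determinant that it divides.
\end{rem}

We finish by showing that the degree cannot be expressed exactly through Newton polytopes.

\begin{ex}\label{ex-main}
Let $n=1$, $p\ge1$ and $\{0,1,2,d\}\subseteq\cA\subseteq\{0,\dots,d\}$. Consider the full system
\[F_0=\sum_{\alpha\in\cA}a_\alpha u^\alpha,\qquad F_1=b_0+b_1\partial^pu,\]
for which $\omega_0=p$ and $\omega_1=0$. Let $\eta=d-\max(\cA\setminus\{d\})$. We claim that
\begin{equation}\label{eq-D0}
D_0=(2p-1)(2d-1-\eta)+p\eta+1.
\end{equation}

A generic line in $\cC_0$ is a pencil $G+cH$ of polynomials in $t$ and $u$. On it, the equations $\partial^lF_0=0$, $l\le p$, say that $\varphi(t,u(t))\equiv c$ modulo $t^{p+1}$, where $\varphi=-G/H$. They give $\partial^pu=\psi(u)$, where
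\[\psi=\big(\partial_t-(\varphi_t/\varphi_u)\,\partial_u\big)^p\,u\,\Big|_{t=0}.\]
By Lemma \ref{lem-field}, $D_0$ is the degree of the rational function $\psi$, so we count its poles.

The map $\varphi(0,\cdot)$ has degree $d$ and ramification index $\eta$ at infinity. It therefore has $2d-1-\eta$ critical points in $\bbC$, which are simple because $\{0,1,2\}\subseteq\cA$. The poles of $\psi$ lie among these points and infinity. Near each of them, in a local coordinate $z$ depending on $t$, we have $\varphi=c_0(t)+z^q$ with $c_0'(0)\ne0$, where $q=2$ or $q=\eta$ respectively. The vector field becomes $\partial_t-(c_0'/q)z^{1-q}\partial_z$. So $\psi$ has a pole of order $2p-1$ at each finite critical point, and a pole of order $p\eta+1$ at infinity. This proves \eqref{eq-D0}.

For $p=2$, the supports $\{0,1,2,3,4\}$ and $\{0,1,2,4\}$ give $D_0=21$ and $D_0=20$, as announced for \eqref{eq-ex2}. They have the same lattices. They also have the same polytopes $Q_{0,l}$, $l\le2$, because each exponent coming from $u^3$ is the midpoint of exponents coming from $u^2$ and $u^4$.

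Now let $\cA=\{0,\dots,d\}$ with $d\ge p$. Then $D_0\le4pd$ by \eqref{eq-D0}. Write $\varepsilon_k$ for the exponent of $\partial^ku$. All the polytopes contain $0$. Moreover $Q_{0,0}$ contains $d\varepsilon_0$, $Q_{1,0}$ contains $\varepsilon_p$, $Q_{0,l}$ contains $\varepsilon_l$, and $Q_{0,p}$ contains $\lfloor p/k\rfloor\varepsilon_k$ for $1\le k\le p$. The term of $M_0$ that omits $Q_{0,k}$, $k\ge1$, is therefore at least $d\lfloor p/k\rfloor$. Hence
\[\frac{M_0}{D_0}\ge\frac1{4p}\sum_{k=1}^p\Big\lfloor\frac pk\Big\rfloor,\]
which tends to infinity with $p$. So the factor in Theorem \ref{thm-full} must depend on the order.
\end{ex}

\section{Conclusions}

The size of the sparse differential resultant of an essential system can be predicted as follows.
\begin{enumerate}
\item The polynomials that take part in the elimination, and the exact number of derivations of each one, are found in polynomial time from the linear spans of the supports.
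\item The degrees are given exactly by intersection numbers, and up to the factor $C$ by relative mixed volumes of the Newton polytopes.
\item For full systems, the degrees and the widths $\wid_\nu(R)$ are given up to the same factor by ordinary mixed volumes of the prolonged system.
\end{enumerate}

Two questions remain. The constant $C$ is much larger than the logarithmic gap found in Example \ref{ex-main}, and the best constant is not known. For systems that are not full, we do not have a combinatorial description of the tropicalizations of the cycles $Y(\Sigma')$. Such a description would make Theorem \ref{thm-degree} as explicit as Theorem \ref{thm-full}.

\end{document}
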